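\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{mathtools,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\kT}{\mathfrak{T}}
\newcommand{\kD}{\mathfrak{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tri}{\triangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the stretched exponential asymptotics\\ for triangle bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A basis of the triangular grid $\kT_n$ is a set of $n$ points from which triangular bootstrap percolation fills the grid. Elvey Price, Schabanel and Th\'evenin proved that the number of bases is asymptotic to $c\,n!\,e^{\sqrt{12n}}n^{5/12}$ with $c>0$. We give a short, self-contained proof, all of whose computations can be done by hand. Sorting bases by which sides of the grid carry more than one point leads to three first-order recurrences. A positive linear combination of the three unknowns then satisfies a single first-order recurrence, from which the result follows, with relative error $O(n^{-1/2})$.
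\end{abstract}

\section{Introduction}

Let $\kT_n$ be the triangular grid with $n$ points on each side, and call its upward triangles of three neighbouring points \emph{cells}. In triangular bootstrap percolation, some points are occupied at the start, and whenever two points of a cell are occupied, the third becomes occupied at the next step. A \emph{basis} of $\kT_n$ is a starting set of $n$ points from which every point is eventually occupied. Let $t_n$ be the number of bases. The purpose of this note is to give a simple proof of the following theorem.

\begin{thm}
\label{thm:main}
For some constant $c>0$,
\[
t_n=c\,n!\,e^{\sqrt{12n}}\,n^{5/12}\left(1+O(n^{-1/2})\right).
\]
\end{thm}

With $o(1)$ in place of $O(n^{-1/2})$, this is the main result of Elvey Price, Schabanel and Th\'evenin \cite{EPST26}.

\paragraph{Earlier work on bases.}
The sequence $(t_n)_{n\ge1}$ begins $1,3,16,122,1188$. Bases were introduced by Kirchner as fill matrices \cite{OEIS}, and were studied by Salo and Schabanel in connection with a solitaire game \cite{SS23}. They also encode the triangles with holes that have a unique lozenge tiling \cite{YY24} and the $3$-permutations that avoid $(12,12)$ and $(312,231)$ \cite{Sch25}.

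The proof in \cite{EPST26}, the only earlier one we know of, starts from an algebraic differential equation for the generating function. A decomposition of bases around their ``$3$-cores'' gives a linear recurrence of order nine with a small remainder. Three approximate left eigenvectors of its companion matrix, found by computer algebra, show that $t_n/n!$ either has the stated behaviour or is polynomially bounded. The second alternative is excluded by analysing an auxiliary family of bases.

\paragraph{A positive system.}
Say that a side of $\kT_n$ is \emph{crowded} if it contains at least two points of the basis. Let $a_n$ count the bases in which one prescribed side is crowded, and $b_n$ those in which two prescribed sides are crowded. The combinatorial part of our proof is the following statement.

\begin{thm}
\label{thm:system}
As $n\to\infty$,
\[
\begin{pmatrix}t_{n+1}\\a_{n+1}\\b_{n+1}\end{pmatrix}
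=
\begin{pmatrix}n+2&n+2&n+2\\1&n+2&n+2\\0&2&n+2\end{pmatrix}
\begin{pmatrix}t_{n}\\a_{n}\\b_{n}\end{pmatrix}
+O\!\left(\frac{a_n}{n}\right).
\]
\end{thm}

\paragraph{The method and its sources.}
After rescaling, this system has a dominant approximate left eigenvector with \emph{positive} entries. As the unknowns are nonnegative, applying this vector to them produces no cancellation. The resulting quantity therefore controls every error term, and no second alternative arises. We need no generating functions, no cores and no canonical decomposition.

Several ingredients come from \cite{EPST26}: counting by inclusion-exclusion over the three directions, discarding decompositions into two large parts by means of the inequality $e^2/2<4$, and using approximate left eigenvectors, an idea which that paper traces to Wasow \cite{Was76}. The two structural lemmas of Section~\ref{sec:structure} are known, and we reprove them. What is new here is the choice of the unknowns $a_n$ and $b_n$, Theorem~\ref{thm:system}, and the use of their positivity.

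\paragraph{Structure of the paper.}
Section~\ref{sec:defs} sets up coordinates. Theorem~\ref{thm:system} is proved in Section~\ref{sec:recurrences}. Section~\ref{sec:general}, which is independent of the earlier ones, gives the asymptotics of nonnegative solutions of such systems, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Definitions}
\label{sec:defs}

Let $\N=\{0,1,2,\ldots\}$ and let $e_1,e_2,e_3$ be the unit vectors of $\N^3$. We write $|p|=p_1+p_2+p_3$. Inequalities, minima $p\wedge q$ and maxima $p\vee q$ are taken coordinatewise. We identify $\kT_n$ with $\{x\in\N^3: |x|=n-1\}$. Its cells are the $\binom n2$ sets $\{q+e_1,q+e_2,q+e_3\}$ with $q\in\N^3$ and $|q|=n-2$. Two points are \emph{adjacent} if they lie in a common cell, and connectedness refers to this relation.

A set is \emph{closed} if no cell has exactly two points in it. The set of points eventually occupied from $\eta$ is the smallest closed set containing $\eta$. We call it the \emph{closure} of $\eta$ and denote it by $\varphi(\eta)$.

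\begin{defin}
For $p\in\N^3$ with $|p|<n$, the set $\tri(p)=\{x\in\kT_n: x\ge p\}$ is a \emph{triangle} of \emph{size} $n-|p|$. Its \emph{side $i$} consists of its points with $x_i=p_i$. A \emph{basis} of a triangle of size $m$ is a set of $m$ points whose closure is that triangle. Side $i$ is \emph{crowded} for such a basis if side $i$ of its triangle contains at least two of its points.
\end{defin}

We will use three simple facts.
\begin{itemize}
\item[(F1)] \emph{Triangles are closed.} Indeed, if $q+e_i\ge p$ and $q+e_j\ge p$ with $i\ne j$, then $q\ge p$. So the bases of a triangle of size $m$ are translates of the $t_m$ bases of $\kT_m$.
\item[(F2)] \emph{A basis of a triangle meets each of its sides.} Indeed, removing side $i$ from $\tri(p)$ leaves a closed set, namely $\tri(p+e_i)$ or $\varnothing$.
\item[(F3)] \emph{If $\tri(p)$ has size at least $2$ and $x$ lies on its side $i$, then $\varphi(\tri(p+e_i)\cup\{x\})=\tri(p)$.} Indeed, two consecutive points of that side form a cell with a point of $\tri(p+e_i)$, so occupation spreads from $x$ along the side.
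\end{itemize}

Among the bases of $\kT_n$, let $a_n$ count those for which side $1$ is crowded, $b_n$ those for which sides $1$ and $2$ are crowded, and $g_n$ those for which all three sides are crowded. Permuting coordinates shows that the choice of sides does not matter.

\section{Decomposition and recurrences for bases}
\label{sec:recurrences}

This section proves Theorem~\ref{thm:system}. We first relate $t_n$, $a_n$, $b_n$ and $g_n$ by three exact identities, and then estimate $g_n$.

\subsection{Restricting and splitting a basis}
\label{sec:structure}

Our first lemma corresponds to \cite[Lemma 2.5]{YY24} on tilings. The matching between points and cells in its proof also appears in \cite[Section 3.2]{EPST26}.

\begin{lemma}
\label{lem:restrict}
If a triangle $D$ of size $m$ contains exactly $m$ points of a basis $\beta$ of $\kT_n$, then $\beta\cap D$ is a basis of $D$.
\end{lemma}
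\begin{proof}
To each $x\in\kT_n\setminus\beta$, assign a cell containing $x$ whose other two points are occupied strictly before $x$. Distinct points receive distinct cells. There are $\binom n2$ such points and $\binom n2$ cells, so every cell is assigned. The $\binom m2$ cells inside $D$ are assigned to points of $D\setminus\beta$, and there are only $\binom m2$ of these. Hence every point of $D\setminus\beta$ has its cell inside $D$. By induction on its occupation time, it belongs to $\varphi(\beta\cap D)$.
\end{proof}

The second lemma is the decomposition of \cite[Proposition 6.2]{Sch25}; see also \cite[Lemma 2]{SS23}. The proof is the usual merging argument of bootstrap percolation, which goes back to \cite{AL88}.

\begin{lemma}
\label{lem:split}
Let $\beta$ be a basis of $\kT_n$, with $n\ge2$. There are an integer $1\le k\le n/2$ and $p,q\in\N^3$ with
\[
|p|=n-k,\qquad |q|=k,\qquad p\wedge q=0,
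\]
such that $\beta$ is the disjoint union of a basis $\sigma$ of $\tri(p)$ and a basis $\gamma$ of $\tri(q)$. Thus $\sigma$ has $k$ points and $\gamma$ has $n-k$ points.
\end{lemma}
\begin{proof}
First, a nonempty connected closed set $C$ is a triangle. To see this, take a maximal triangle $\tri(p)\subseteq C$. If $C\ne\tri(p)$, some point of $C\setminus\tri(p)$ is adjacent to a point of $\tri(p)$. It lies on side $i$ of $\tri(p-e_i)$ for some $i$, and (F3) contradicts maximality.

Say that $\tri(p)$ and $\tri(q)$ \emph{touch} if some $x\in\tri(p)$ and $y\in\tri(q)$ are equal or adjacent. The closure of their union is then connected, so it is a triangle, and by (F1) it lies in $\tri(p\wedge q)$. Since $|p\vee q|\le|x\vee y|\le n$, its size is at most
\begin{equation}
\label{eq:sizes}
n-|p\wedge q|=n-|p|-|q|+|p\vee q|\le(n-|p|)+(n-|q|).
\end{equation}

Now partition $\beta$ into singletons, and repeatedly merge two blocks whose closures touch. By \eqref{eq:sizes}, the closure of each block remains a triangle of size at most the cardinality of the block. While there are at least two blocks, some two closures touch: otherwise the union of the closures would be closed and disconnected, whereas $\varphi(\beta)=\kT_n$. Stop when two blocks $\sigma$ and $\gamma$ remain, with $k=|\sigma|\le|\gamma|$. Their closures $\tri(p)$ and $\tri(q)$ touch, and $\kT_n\subseteq\tri(p\wedge q)$ gives $p\wedge q=0$. By \eqref{eq:sizes} the two sizes add up to at least $n=|\sigma|+|\gamma|$, so they equal $|\sigma|$ and $|\gamma|$.
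\end{proof}

\subsection{Removing a side with one point}

\begin{prop}
\label{prop:exact}
For $n\ge2$,
\begin{align}
t_n-a_n&=n\,t_{n-1},\label{eq:t}\\
a_n-b_n&=(n-1)\,a_{n-1}+t_{n-1},\label{eq:a}\\
b_n-g_n&=(n-2)\,b_{n-1}+2a_{n-1}.\label{eq:b}
\end{align}
\end{prop}
\begin{proof}
By (F2), the left-hand sides count bases with exactly one point on side $3$: respectively all of them, those with side $1$ crowded, and those with sides $1$ and $2$ crowded. By Lemma~\ref{lem:restrict} and (F3), the bases with exactly one point on side $3$ are the sets $\gamma\cup\{x\}$, where $\gamma$ is any basis of $\tri(e_3)$ and $x$ is any of the $n$ points of side $3$. This gives \eqref{eq:t}.

Let $i\in\{1,2\}$. If $x$ is the corner shared by sides $i$ and $3$, then side $i$ is crowded for $\gamma\cup\{x\}$, by (F2) applied to $\gamma$. For any other $x$, side $i$ is crowded for $\gamma\cup\{x\}$ exactly when it is crowded for $\gamma$. Summing over $x$ gives \eqref{eq:a} and \eqref{eq:b}.
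\end{proof}

In particular,
\begin{equation}
\label{eq:monotone}
t_n\ge n\,t_{n-1}\qquad\text{and}\qquad a_n\ge(n-1)\,a_{n-1}+t_{n-1}.
\end{equation}
Together with $b_n\le a_n$, these inequalities show that
\begin{equation}
\label{eq:small}
b_{n-2}+t_{n-3}+n\,t_{n-4}+n^2a_{n-4}=O(a_{n-2}).
\end{equation}

\subsection{Bases with three crowded sides}

It remains to estimate $g_n$, which counts the bases called $1$-irreducible in \cite{EPST26}. We start with a bound for splittings into two large parts, a variant of the one in \cite[Section 4.2]{EPST26}.

\begin{lemma}
\label{lem:tail}
We have $\sum_{4\le k\le n/2}t_kt_{n-k}=O(t_{n-4})$.
\end{lemma}
\begin{proof}
Let $4\le k\le n/2$. Since $(k+1)^k/k!=\prod_{j=1}^k(1+1/j)^j\le e^k$, counting all $k$-point subsets of $\kT_k$ gives
\[
t_k\le\binom{k(k+1)/2}{k}\le\frac{(k+1)^{2k}}{2^k\,k!}\le\left(\frac{e^2}{2}\right)^kk!.
\]
By \eqref{eq:monotone}, $t_{n-k}\le\frac{(n-k)!}{(n-4)!}\,t_{n-4}\le n^4\frac{(n-k)!}{n!}\,t_{n-4}$. Also, because $n\ge2k$,
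\[
\binom nk\ge\left(\frac n{2k}\right)^k\binom{2k}{k}\ge\left(\frac n{2k}\right)^4\frac{4^k}{2k+1}.
\]
Therefore $t_kt_{n-k}\le(2k+1)^5(e^2/8)^k\,t_{n-4}$. As $e^2<8$, the sum of these coefficients over $k$ converges.
\end{proof}

\begin{prop}
\label{prop:g}
We have $g_n=3b_{n-1}+O(a_{n-2})$.
\end{prop}
\begin{proof}
Let $n\ge5$, and call a pair of adjacent points a \emph{domino}. Let $\kD_i$ be the set of bases with three crowded sides that consist of a basis of $\tri(2e_i)$ and a domino on side $i$. We count each $\kD_i$, and show that both the remaining bases and the overlaps are negligible.

Split a basis with three crowded sides as in Lemma~\ref{lem:split}. There are three cases.

\smallskip\noindent
\emph{Case 1: $k\ge4$.} Since $p\wedge q=0$, one of $p,q$ is a multiple of some $e_i$ and the other has $i$th coordinate zero. So there are at most $3(k+1)+3(n-k+1)$ pairs $(p,q)$ for each $k$. By Lemma~\ref{lem:tail}, this case covers $O(n\,t_{n-4})$ bases.

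\smallskip\noindent
\emph{Case 2: $k\le3$ and $q$ has two nonzero coordinates}, say $q_1$ and $q_2$. Then $p=(n-k)e_3$, so there are boundedly many choices for $p$, $q$ and $\sigma$. The part $\gamma$ avoids sides $1$ and $2$ of $\kT_n$. These sides share just one point, so $\sigma$ needs three points to crowd both. Hence $k=3$, and this case covers $O(t_{n-3})$ bases.

\smallskip\noindent
\emph{Case 3: $k\le3$ and $q=ke_i$}, say with $i=3$. Then $p=(h,n-k-h,0)$ with $0\le h\le n-k$. By (F2), side $1$ is crowded exactly when $h=0$ or it is crowded for $\gamma$. Likewise side $2$ is crowded exactly when $h=n-k$ or it is crowded for $\gamma$. By \eqref{eq:b}, the number of pairs $(\gamma,h)$ meeting both conditions is
\[
(n-k-1)\,b_{n-k}+2a_{n-k}=b_{n-k+1}-g_{n-k+1}.
\]
So $k=3$ accounts for $O(b_{n-2})$ bases. If $k\le2$, then since $\gamma$ avoids side $3$ of $\kT_n$, we must have $k=2$, and $\sigma$ is the domino forming side $3$ of $\tri(p)$. The basis then lies in $\kD_3$.

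Conversely, any domino on side $3$ together with any basis of $\tri(2e_3)$ is a basis of $\kT_n$: the third point of the domino's cell lies on side $3$ of $\tri(e_3)$, and we apply (F3) twice. Distinct pairs $(\gamma,h)$ give distinct bases, so
\[
|\kD_1|=|\kD_2|=|\kD_3|=b_{n-1}-g_{n-1}.
\]

By \eqref{eq:small}, the three cases show that $g_n=|\kD_1\cup\kD_2\cup\kD_3|+O(a_{n-2})$.

\smallskip\noindent
\emph{Overlaps.} Let $\beta\in\kD_1\cap\kD_2$. Its two dominoes are disjoint. Otherwise both would contain $(0,0,n-1)$, and the one on side $2$ would contain $(1,0,n-2)$, whereas a basis in $\kD_1$ has no point with $x_1=1$. The other $n-4$ points of $\beta$ are exactly its points in $\tri(2e_1+2e_2)$, so they form a basis of this triangle by Lemma~\ref{lem:restrict}. Side $3$ is crowded for $\beta$. So either it is crowded for this smaller basis, or one of the two dominoes meets side $3$, which fixes the position of that domino. Using \eqref{eq:small} again,
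\[
|\kD_1\cap\kD_2|\le n^2a_{n-4}+2n\,t_{n-4}=O(a_{n-2}).
\]
The same holds for the other two intersections. Hence
\[
g_n=3(b_{n-1}-g_{n-1})+O(a_{n-2}).
\]
In particular $0\le g_n\le3a_{n-1}+O(a_{n-2})=O(a_{n-1})$. So $g_{n-1}=O(a_{n-2})$, and this term can be absorbed in the error.
\end{proof}

\begin{rem}
For $n=5$ we always have $k\le2$, so $g_5=|\kD_1\cup\kD_2\cup\kD_3|$. Here $|\kD_i|=18$, each pairwise intersection has $3$ elements and the triple intersection is empty, so $g_5=45$. This agrees with the value that Proposition~\ref{prop:exact} gives from the known terms $1,3,16,122,1188$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
By Proposition~\ref{prop:g} and \eqref{eq:monotone}, $g_{n+1}=3b_n+E_n$ with $E_n=O(a_n/n)$. Using \eqref{eq:b}, \eqref{eq:a} and \eqref{eq:t} in turn, at index $n+1$, we get
\begin{align*}
b_{n+1}&=2a_n+(n+2)\,b_n+E_n,\\
a_{n+1}&=t_n+(n+2)(a_n+b_n)+E_n,\\
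t_{n+1}&=(n+2)(t_n+a_n+b_n)+E_n.\qedhere
\end{align*}
\end{proof}

\section{A general result for nonnegative sequences of vectors}
\label{sec:general}

The next statement is of a classical type. See Benzaid and Lutz \cite{BL87} for the asymptotics of perturbed linear difference systems, and Pituk \cite{Pit09} for the principle that nonnegative solutions follow the dominant eigenvector. The case we need has a short direct proof. We write $\|\cdot\|$ for the $1$-norm and $I$ for the identity matrix.

\begin{thm}
\label{thm:general}
Let $J$ and $K$ be real $d\times d$ matrices. Suppose that $J$ has $d$ distinct real eigenvalues, and that the largest one, $\lambda$, has a left eigenvector $\ell$ with positive entries. Let $r$ be the right eigenvector for $\lambda$ with $\ell r=1$, and set $\mu=\ell Kr$. Let $(v_n)$ be nonzero column vectors with nonnegative entries such that
\begin{equation}
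\label{eq:hyp}
v_{n+1}=\left(I+\frac{J}{\sqrt n}+\frac Kn\right)v_n+O\!\left(n^{-3/2}\|v_n\|\right).
\end{equation}
Then, for some $c>0$,
\[
v_n=c\,e^{2\lambda\sqrt n}\,n^{\mu-\lambda^2/2}\left(r+O(n^{-1/2})\right).
\]
\end{thm}
\begin{proof}
We first find the size of $v_n$. The row space of $J-\lambda I$ has dimension $d-1$, so it consists of all row vectors that annihilate $r$. One of these is $\mu\ell-\ell K$. Choose a row vector $u$ with $u(J-\lambda I)=\mu\ell-\ell K$, and set $\ell_n=\ell+u/\sqrt n$. Then $\ell_{n+1}=\ell_n+O(n^{-3/2})$, and comparing the coefficients of $1$, $n^{-1/2}$ and $n^{-1}$ gives
\[
\ell_{n+1}\left(I+\frac J{\sqrt n}+\frac Kn\right)=\left(1+\frac\lambda{\sqrt n}+\frac\mu n\right)\ell_n+O(n^{-3/2}).
\]
Let $w_n=\ell_nv_n$. For large $n$, the entries of $\ell_n$ lie between two positive constants. Since $v_n$ is nonnegative and nonzero, so does $w_n/\|v_n\|$. Multiplying \eqref{eq:hyp} by $\ell_{n+1}$ therefore yields
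\begin{equation}
\label{eq:w}
\frac{w_{n+1}}{w_n}=1+\frac\lambda{\sqrt n}+\frac\mu n+O(n^{-3/2}).
\end{equation}
Taking logarithms, we see that the sequence $\log w_n-2\lambda\sqrt n-(\mu-\lambda^2/2)\log n$ has increments $O(n^{-3/2})$. It thus converges to a finite limit $\log c$, with error $O(n^{-1/2})$.

It remains to show that $v_n/w_n=r+O(n^{-1/2})$. Let $\ell'$ be a left eigenvector of $J$ for an eigenvalue $\lambda-\delta$ with $\delta>0$. The sequence $\rho_n=\ell'v_n/w_n$ is bounded, and \eqref{eq:hyp} and \eqref{eq:w} give
\[
\rho_{n+1}=\left(1-\frac\delta{\sqrt n}\right)\rho_n+O(n^{-1}).
\]
Set $s_n=\sqrt n\,|\rho_n|$, so that $s_{n+1}=\sqrt n\,|\rho_{n+1}|+O(n^{-1/2})$. For some constant $C$ and all large $n$,
\[
s_{n+1}\le\left(1-\frac\delta{\sqrt n}\right)s_n+\frac\delta{\sqrt n}\,C\le\max(s_n,C).
\]
So $(s_n)$ is bounded, that is, $\ell'v_n/w_n=O(n^{-1/2})$. Also $\ell v_n/w_n=1+O(n^{-1/2})$ by the definition of $w_n$. Since $\ell'r=0$, $\ell r=1$, and the left eigenvectors of $J$ span all row vectors, the claim follows.
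\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Consider the nonzero, nonnegative vectors
\[
v_n=\frac1{(n+1)!}\left(t_n,\ \sqrt n\,a_n,\ n\,b_n\right)^{T}.
\]
Since $a_n/(n+1)!\le\|v_n\|/\sqrt n$, Theorem~\ref{thm:system} becomes
\[
v_{n+1}=
\begin{pmatrix}
1&\frac1{\sqrt n}&\frac1n\\[5pt]
\frac{\sqrt{n+1}}{n+2}&\frac{\sqrt{n+1}}{\sqrt n}&\frac{\sqrt{n+1}}{n}\\[5pt]
0&\frac{2(n+1)}{(n+2)\sqrt n}&\frac{n+1}{n}
\end{pmatrix}
v_n+O\!\left(n^{-3/2}\|v_n\|\right).
\]
Expanding the entries, this is \eqref{eq:hyp} with
\[
J=\begin{pmatrix}0&1&0\\1&0&1\\0&2&0\end{pmatrix}
\qquad\text{and}\qquad
K=\begin{pmatrix}0&0&1\\0&\frac12&0\\0&0&1\end{pmatrix}.
\]
The characteristic polynomial of $J$ is $X^3-3X$, so its eigenvalues are $-\sqrt3$, $0$ and $\lambda=\sqrt3$. We have
\[
\ell=\tfrac16\,(1,\sqrt3,1),\qquad r=(1,\sqrt3,2)^T,\qquad \mu=\ell Kr=\tfrac16\left(2+\tfrac32+2\right)=\tfrac{11}{12}.
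\]
The entries of $\ell$ are positive and $\mu-\lambda^2/2=-7/12$, so Theorem~\ref{thm:general} provides $c>0$ with
\begin{equation}
\label{eq:final}
v_n=c\,e^{\sqrt{12n}}\,n^{-7/12}\left((1,\sqrt3,2)^T+O(n^{-1/2})\right).
\end{equation}
Multiplying the first coordinate by $(n+1)!=n\cdot n!\,(1+1/n)$ gives
\[
t_n=c\,n!\,e^{\sqrt{12n}}\,n^{5/12}\left(1+O(n^{-1/2})\right),
\]
which is Theorem~\ref{thm:main}.\qed

\section{Discussion}

\subsection{The sides of a random basis}
The other two coordinates of \eqref{eq:final}, together with Proposition~\ref{prop:g}, describe the boundary of a uniformly random basis of $\kT_n$. The probabilities that one, two or three prescribed sides are crowded satisfy
\[
\frac{a_n}{t_n}\sim\sqrt{\frac3n},\qquad\frac{b_n}{t_n}\sim\frac2n,\qquad\frac{g_n}{t_n}\sim\frac6{n^2}.
\]
This quantifies the observation in \cite[Section 7.1]{EPST26} that each side typically carries a single point.

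\subsection{The constant}
Like the original proof, ours gives no formula for $c$. The estimate $c\approx0.00098107546$ in \cite{EPST26} was extrapolated from terms computed with the exact differential equation of that paper. That equation is of independent interest, and we neither use nor reprove it.

\begin{thebibliography}{EPST26}

\bibitem[AL88]{AL88}
M.~Aizenman and J.~L. Lebowitz.
Metastability effects in bootstrap percolation.
\emph{J. Phys. A}, 21:3801--3813, 1988.

\bibitem[BL87]{BL87}
Z.~Benzaid and D.~A. Lutz.
Asymptotic representation of solutions of perturbed systems of linear difference equations.
\emph{Stud. Appl. Math.}, 77:195--221, 1987.

\bibitem[EPST26]{EPST26}
A.~Elvey Price, J.~Schabanel and P.~Th\'evenin.
Stretched exponential asymptotics for bases of triangular bootstrap percolation.
arXiv:2607.18901, 2026.

\bibitem[OEIS]{OEIS}
G.~Kirchner.
Sequence A295928 in \emph{The On-Line Encyclopedia of Integer Sequences}.

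\bibitem[Pit09]{Pit09}
M.~Pituk.
Nonnegative iterations with asymptotically constant coefficients.
\emph{Linear Algebra Appl.}, 431:1815--1824, 2009.

\bibitem[Sch25]{Sch25}
J.~Schabanel.
3D permutations and triangle solitaire.
arXiv:2502.14657, 2025.

\bibitem[SS23]{SS23}
V.~Salo and J.~Schabanel.
Triangle solitaire.
In \emph{Cellular Automata and Discrete Complex Systems}, Lecture Notes in Comput. Sci. 14152, pages 123--136. Springer, 2023.

\bibitem[Was76]{Was76}
W.~Wasow.
\emph{Asymptotic Expansions for Ordinary Differential Equations}.
Krieger, 1976.

\bibitem[YY24]{YY24}
Y.~Yao and F.~Yudin.
Fine mixed subdivisions of a dilated triangle.
arXiv:2402.13342, 2024.

\end{thebibliography}

\end{document}
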